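\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,slashed,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{d^\dagger}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{\bf Double-Tensor Multiplets\\ with Finitely Many Auxiliary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The free $\mathcal N=2$ double-tensor multiplet has so far been known only as an on-shell representation of supersymmetry, and its superspace description contains, without derivatives, the scalars dual to its 2-forms. We determine when it can be taken off shell. In anti-de Sitter superspace the multiplet exists for one value of the masses, and we construct for it a local action, with finitely many auxiliary fields, on which $\mathfrak{osp}(2|4)$ closes off shell. In flat superspace the same construction closes off shell on a finite-dimensional hidden superalgebra. We prove that an enlargement of the algebra is then unavoidable: any algebra closing off shell must trivialize a certain 3-cocycle of superspace. This excludes the super-Poincar\'e algebra, with or without central charges, for any number of auxiliary fields. In both constructions the dual scalars are pure gauge.
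\end{abstract}

\tableofcontents

\section{Introduction}

Auxiliary fields that close extended supersymmetry without the field equations are known for few multiplets. For $\mathcal N=2$ matter in four dimensions, their existence depends on how the four bosonic states of a hypermultiplet are represented. If they are scalars in a doublet of the $SU(2)$ R-symmetry, no finite set exists in the absence of central charges \cite{HSW,GIOS}. Finite sets do exist if the scalars form a triplet and a singlet, as in the relaxed hypermultiplet \cite{HST}, or if one state is carried by a 2-form, as in the tensor multiplet. The next case, with two 2-forms, is the \emph{double-tensor multiplet}.

Brandt \cite{Brandt} showed that this multiplet does not close off shell on its minimal field content, although bosons and fermions match in number, and he left open whether auxiliary fields could help. He also found that the on-shell algebra contains gauge parameters depending explicitly on the coordinates; see also \cite{Brandt2,TV}. Andrianopoli, Casale, Ravera and Santambrogio \cite{ACRS} studied the multiplet in rheonomic superspace. They found that closure requires both the field equations and the presence, in the super-field strength of the 2-forms, of the undifferentiated dual scalars. They also concluded that the multiplet cannot be placed on a rigid anti-de Sitter (AdS) background. Finally, they suggested that hidden superalgebras \cite{DF} might lead to a finite off-shell formulation.

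The off-shell results closest to this problem concern different settings. In \cite{DT} both the algebra and the transformation rules are modified. In supergravity, two off-shell tensor multiplets describe the gravity multiplet together with a double-tensor multiplet \cite{dWS}, but one of them is a compensator, so the background is not fixed. The recent reconstruction of auxiliary fields by Hul\'ik and Grassi \cite{HG} allows only bosonic auxiliaries, and closes at most five supercharges of the hypermultiplet.

The dual scalars in \cite{ACRS} multiply a closed invariant 3-form of superspace, which we call $\varpi$. We show that $\varpi$ governs the off-shell problem. With the definitions of Section \ref{sec:def}, our results are the following.
\begin{itemize}
\item[(i)] In AdS superspace of radius $\ell$ there is a double-tensor multiplet with massless 2-forms, scalar mass $m^2=-2/\ell^2$ and fermion mass of modulus $1/\ell$. It has a local formulation, with finitely many auxiliary fields, on which $\mathfrak{osp}(2|4)$ closes off shell.
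\item[(ii)] In flat superspace the multiplet has a local formulation, with finitely many auxiliary fields, on which an extension $\hat\g$ of the super-Poincar\'e algebra closes off shell. The extension is by an abelian ideal with 20 even and 8 odd generators.
\item[(iii)] In flat superspace, $\varpi$ must become exact on any algebra that closes off shell, whatever the number of auxiliary fields, finite or infinite. In particular the super-Poincar\'e algebra never closes off shell, with or without central charges.
\end{itemize}
Thus (iii) answers the question left open in \cite{Brandt}, and (ii) realizes the suggestion of \cite{ACRS} without adding coordinates to superspace. Result (i) escapes the negative conclusion of \cite{ACRS} through a different assignment of $SO(2)$ charges.

The method is to perform the scalar-tensor duality in superspace, with an unconstrained super 2-form as Lagrange multiplier and an integral form as gauge field. Several ingredients are not ours. Integral forms and picture changing operators are reviewed in \cite{CCG}, and the BF coupling of a superform to an integral form appears in \cite{ADGP}. The relation between invariants and closed superforms is the ectoplasm method \cite{GGKS,BHS}. The algebra $\hat\g$ is a charge algebra of the Green--Schwarz string, of the kind studied in \cite{AGIT,Green,CAIP,Reimers}. What we add is the off-shell duality itself and the obstruction (iii).

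Section \ref{sec:fields} introduces the backgrounds and the multiplets. Section \ref{sec:super} constructs the superspace action and its symmetries. Section \ref{sec:space} reduces it to spacetime, which completes the proof of (ii), and then proves (iii). Section \ref{sec:ads} proves (i), and Section \ref{sec:concl} contains our conclusions. Two appendices give the proof of a Poincar\'e lemma and the computation of $\hat\g$.

\section{Field content}\label{sec:fields}

We treat one double-tensor multiplet. For $n$ multiplets the constructions are repeated $n$ times, and the proof of (iii) only acquires a multiplet index. Spacetime $M_0$ has mostly plus signature, and wedge products are often left implicit.

\subsection{The two $\mathcal N=2$ backgrounds}\label{sec:back}

Superspace is a coset $G/H$ with $\mathfrak h=\mathfrak{so}(1,3)\oplus\mathfrak{so}(2)$. The algebra $\g$ is either $\mathfrak{osp}(2|4)$, or the super-Poincar\'e algebra together with one generator of $SU(2)_R$. Its even part is $\g_0$. The supervielbein consists of $V^a$ and two Majorana 1-forms $\Psi_A$, normalized by $\mathcal DV^a=\bar\Psi_A\gamma^a\Psi_A$.

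An invariant 3-form is an $\mathfrak h$-invariant cubic polynomial in the supervielbein. Lorentz invariance allows only the structure $V\Psi\Psi$. There are four vector bilinears in the gravitini, two of which are neutral under $\mathfrak{so}(2)$. One gives $V_a\mathcal DV^a$, which is not closed because $\mathcal DV_a\mathcal DV^a\neq0$. We call the other $\varpi$.

In flat superspace we choose the basis in which $\mathfrak{so}(2)$ acts on $\Psi_1$ and $\Psi_2$ by opposite chiral rotations. Then
\begin{equation}\label{varpi}
\varpi=V_a\left(\bar\Psi_1\gamma^a\Psi_1-\bar\Psi_2\gamma^a\Psi_2\right).
\end{equation}
It equals $dF$, where $F$ is the Green--Schwarz 2-form of Appendix \ref{app:GS}. This $F$ is invariant under $\g_0$ but not under supersymmetry.

In AdS we choose the basis in which $\mathfrak{so}(2)$ rotates $\Psi_1$ into $\Psi_2$. Then $\varpi\propto V_a\epsilon_{AB}\bar\Psi_A\gamma_5\gamma^a\Psi_B$. The Maurer--Cartan equation $\nabla\Psi_A\propto\ell^{-1}\gamma_a\Psi_AV^a$ gives
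\begin{equation}\label{FAdS}
\varpi=dF,\qquad F\propto\ell\,\epsilon_{AB}\bar\Psi_A\gamma_5\Psi_B ,
\end{equation}
an identity recorded in \cite[Section 5.1]{ACRS}. This $F$ is invariant under all of $\g$.

In both backgrounds, therefore, every closed invariant 3-form is a constant multiple of $\varpi=dF$.

\subsection{The double-tensor multiplet and its formulations}\label{sec:def}

A hypermultiplet contains two complex scalars $L,M$ and a Dirac spinor $\chi$. Trading $M$ for a complex 2-form $B$, with $H=dB$ and $h=\star H$, gives
\begin{equation}\label{SDT}
S_{\rm DT}=-\int d^4x\sqrt{-g}\,\Big[\partial_\mu L\,\partial^\mu\bar L+m^2L\bar L+\tfrac1{3!}H_{\mu\nu\rho}\bar H^{\mu\nu\rho}+\bar\chi(\slashed\nabla-\mu)\chi\Big].
\end{equation}
On shell $h=dM$ locally. In flat space $m=\mu=0$. The AdS values are found in Section \ref{sec:ads}.

In flat superspace the on-shell hypermultiplet carries a closed super 3-form \cite[Section 3.1]{ACRS},
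\begin{equation}\label{calJ}
\mathcal J=\tfrac1{3!}(\star dM)_{abc}V^aV^bV^c+\mathcal J_\chi+\mathcal J_L+\kappa\,M\varpi ,\qquad \kappa\neq0 .
\end{equation}
Here $\mathcal J_\chi$ is linear in $\chi$ and of type $\Psi VV$, while $\mathcal J_L$ is linear in $L$ and of type $\Psi\Psi V$. The rheonomic Bianchi identities are solved by $dB=\mathcal J$, which is how the undifferentiated $M$ enters.

By a \emph{formulation} of the multiplet we mean a local, quadratic, $\g_0$-invariant action which can be brought to the form
\begin{equation}\label{formul}
S=S_{\rm DT}[L,B,\chi]+S_{\rm aux}[Y].
\end{equation}
The change of variables must be linear, local and $\g_0$-covariant, with a local inverse. The $Y$ are auxiliary: their kinetic operator has a local inverse, so that $Y=0$ on shell. There may also be St\"uckelberg fields, which do not appear in \eqref{formul}. The gauge transformations are the exact shifts of $B$ and the arbitrary shifts of the St\"uckelberg fields.

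Let $\hat\g$ be a superalgebra with a homomorphism $\pi$ onto $\g$. We say that it \emph{closes off shell} on a formulation if it acts by linear local symmetries of $S$ with the following properties.
\begin{itemize}
\item The commutation relations hold up to gauge transformations, without use of the field equations.
\item On shell, $(L,\chi,h)$ transform through $\pi$ like the fields $(L,\chi,dM)$ of a hypermultiplet.
\item In flat space, the transformation rules have no explicit dependence on $x$. The gauge parameters in the commutators may depend on $x$.
\end{itemize}
In our constructions the commutation relations hold exactly. Gauging the St\"uckelberg fields to zero gives a conventional component formulation, which closes up to gauge transformations of $B$.

\subsection{The parent multiplet}\label{sec:parent}

In what follows a \emph{multiplet} $X$ is a finite set of unconstrained tensor and spinor fields on $M_0$, on which $\g$ acts by linear differential operators and closes exactly. The subalgebra $\g_0$ acts in the usual geometric way.

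The construction starts from a multiplet $X$ with a $\g$-invariant quadratic action $S_0[\phi]$. We require that, in suitable component variables $\phi=(M^i,\phi')$ with $M^i$ real,
\begin{equation}\label{parent}
S_0=-\tfrac12\int dM^i\wedge\star dM^i+S_0'[\phi'] ,
\end{equation}
and that the constant configurations $c_j=(M^i=\delta^i_j,\ \phi'=0)$ be $\g$-invariant.

In flat space we take the relaxed hypermultiplet \cite{HST}. It has $56+56$ unconstrained components, contained in a triplet, a quintet and a singlet superfield, and it closes without central charges. Its quadratic action reduces to that of one free hypermultiplet when the $52+48$ auxiliary components are eliminated. The physical scalars are the lowest components of the triplet and of the singlet.

We let $c_1$ be a constant singlet superfield, and $c_2$ a constant triplet along the $\mathfrak{so}(2)$ axis. Both are $\g$-invariant. Then $M\propto M^1+iM^2$, and the other two components of the triplet form $L$. The parent multiplet for AdS is given in Section \ref{sec:ads}.

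\section{Construction of the off-shell model in superspace}\label{sec:super}

\subsection{Superforms and integral forms}

Component fields take values in a Grassmann algebra according to their statistics, and supersymmetry parameters anticommute, so all the objects below are even. A multiplet $X$ has a dual multiplet $X^*$, paired with it by a spacetime integral $\pr{\cdot}{\cdot}$. A \emph{map} between multiplets is a linear differential operator of finite order that commutes with $\g$. Its adjoint is denoted by a dagger. We write $S_0=\frac12\pr{\phi}{\cK\phi}$, so that $\cK:X\to X^*$ is a symmetric map with $\cK c_i=0$.

The unconstrained super $p$-forms, expanded in $\theta$, form a multiplet $\Omega^p$ on which $\g$ acts by Lie derivatives $\cL_v$. Its dual $\Omega_p=(\Omega^p)^*$ is the multiplet of integral forms of degree $4-p$. Both have finitely many components. The adjoint of $d$ is a map $\dd:\Omega_{p+1}\to\Omega_p$. Integration over spacetime defines the picture changing operator $\bY\in\Omega_4$:
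\begin{equation}
\pr{\bY}{\alpha}=\int_{M_0}\alpha\big|_{\theta=d\theta=0},\qquad \dd\bY=0 .
\end{equation}

We use the following form of the algebraic Poincar\'e lemma, proved in Appendix \ref{app:P}. It holds for any multiplet $X$.
\begin{itemize}
\item[(a)] Let $p\le3$. A map $\alpha:X\to\Omega^p$ with $d\alpha=0$ equals $d\beta$ for some map $\beta$. Equivalently, a map $\gamma:\Omega_p\to X$ with $\gamma\dd=0$ equals $\gamma'\dd$ for some map $\gamma'$.
\item[(b)] If $\gamma:\Omega_4\to X$ is a map with $\gamma\dd=0$, then $\gamma\bY$ is a $\g$-invariant configuration of $X$. Every invariant configuration arises in this way. Moreover, $\gamma=\gamma'\dd$ for some map $\gamma'$ if and only if $\gamma\bY=0$.
\end{itemize}
The same statements hold for ordinary forms on $M_0$, with $\g_0$ in place of $\g$.

\subsection{The superspace action}

The action is built from four sets of maps.

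First, apply (b) to the constant $1\in\Omega^0$. This gives $P_0:\Omega_4\to\Omega^0$ with $P_0\dd=0$ and $P_0\bY=1$. The map $dP_0$ annihilates $\bY$ and the image of $\dd$, so by (b) it equals $P_1\dd$. Then $dP_1\dd=0$, and (a) gives $P_2$. Thus
\begin{equation}\label{P}
dP_0=P_1\dd,\qquad dP_1=P_2\dd,\qquad P_p:\Omega_{4-p}\to\Omega^p .
\end{equation}

Second, apply (b) to $c_i$. This gives $k_i:\Omega_4\to X$ with $k_i\dd=0$ and $k_i\bY=c_i$. These maps extend the constant shifts to local ones.

Third, $\cK k_i$ annihilates the image of $\dd$, and $\cK k_i\bY=\cK c_i=0$. By (b) there are maps $J_i:X\to\Omega^3$ with
\begin{equation}\label{J}
\cK k_i=J_i^\dagger\dd,\qquad\text{that is,}\qquad dJ_i=k_i^\dagger\cK .
\end{equation}
The super 3-form $J_i\phi$ is the Noether current of the shift $c_i$.

Fourth, $J_ic_j$ is an invariant 3-form, and it is closed by \eqref{J}. By Section \ref{sec:back},
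\begin{equation}\label{t}
J_ic_j=t_{ij}\,\varpi
\end{equation}
for some constants $t_{ij}$. They play the role of $\kappa$ in \eqref{calJ}, and their values will not be needed. The map $J_ik_j-t_{ij}\varpi P_0$ annihilates $\bY$ and the image of $\dd$. By (b) there are maps $\Theta_{ij}:\Omega_3\to\Omega^3$ with
\begin{equation}\label{Theta}
J_ik_j-t_{ij}\,\varpi P_0=\Theta_{ij}\dd .
\end{equation}

We now introduce unconstrained fields $\bA^i\in\Omega_3$ and $\bB_i\in\Omega^2$, and define
\begin{equation}\label{S}
\boxed{\;S=\tfrac12\pr{\phi}{\cK\phi}+\pr{\bA^i}{J_i\phi+d\bB_i}+\tfrac12\pr{\bA^i}{\left(\Theta_{ij}-t_{ij}F\wedge P_1\right)\bA^j}\;}
\end{equation}
This action is local and $\g_0$-invariant, and it contains finitely many component fields.

The last term is chosen so that a flat $\bA^i$ can be absorbed into $\phi$. For a function $f$ one has $d(\varpi f)=-\varpi\,df$ and $d(F\,df)=\varpi\,df$. Taking $f=P_0\Lambda$ and using \eqref{P}, \eqref{J} and \eqref{Theta}, we find
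\begin{equation}
d\left(\Theta_{ij}-t_{ij}F\wedge P_1\right)\dd=dJ_ik_j=k_i^\dagger\cK k_j .
\end{equation}
Hence, for arbitrary $\Lambda^i\in\Omega_4$,
\begin{equation}\label{key}
S\big|_{\bA^i=\dd\Lambda^i}=\tfrac12\pr{\phi}{\cK\phi}+\pr{k_i\Lambda^i}{\cK\phi}+\tfrac12\pr{k_i\Lambda^i}{\cK k_j\Lambda^j}=S_0[\phi+k_i\Lambda^i].
\end{equation}

\subsection{Supersymmetry transformation laws}\label{sec:susy}

Let $\cL_v$ denote the action of $v\in\g$ on the three multiplets $\phi,\bA,\bB$. Every ingredient of \eqref{S} other than $F$ commutes with $\cL_v$.

In AdS the form $F$ is itself invariant. Therefore $S$ is invariant under $\cL_v$, and these transformations close exactly on $\mathfrak{osp}(2|4)$.

In flat superspace $\cL_vF=d\lambda_v$, where $\lambda_v$ is the translation-invariant 1-form \eqref{lambda} for a supersymmetry and $\lambda_v=0$ for $v\in\g_0$. For any 1-form $\lambda$, define an operator taking $\bA$ to a variation of $\bB$:
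\begin{equation}\label{R}
(R_\lambda\bA)_i=\tfrac12\Big[t_{ij}\,\lambda\wedge P_1+t_{ji}\,(\lambda\wedge P_2)^\dagger\Big]\bA^j .
\end{equation}
By \eqref{P}, $d\lambda\wedge P_1\bA=d(\lambda\wedge P_1\bA)+\lambda\wedge P_2\dd\bA$. It follows that
\begin{equation}\label{Rid}
\tfrac12t_{ij}\pr{\bA^i}{d\lambda\wedge P_1\bA^j}=\pr{\dd\bA^i}{(R_\lambda\bA)_i}.
\end{equation}
The $F$-term of \eqref{S} would be invariant if $F$ were transformed together with the fields. So whenever $\cL_vF=d\lambda$, the variation of $S$ under $\cL_v$ is the left side of \eqref{Rid}. Since $\bB$ enters $S$ only through $\pr{\dd\bA^i}{\bB_i}$, the transformations
\begin{equation}\label{susy}
\delta\phi=\cL_v\phi,\qquad\delta\bA^i=\cL_v\bA^i,\qquad\delta\bB_i=\cL_v\bB_i-(R_\lambda\bA)_i
\end{equation}
leave $S$ invariant.

The operators $R_\lambda$ read only $\bA$ and change only $\bB$, so $R_\lambda R_{\lambda'}=0$. The $P_p$ commute with $\g$, so $[\cL_v,R_\lambda]=R_{\cL_v\lambda}$. Therefore, identically in the fields,
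\begin{equation}\label{closure}
[\cL_v-R_\lambda,\ \cL_{v'}-R_{\lambda'}]=\cL_{[v,v']}-R_{\cL_v\lambda'-\cL_{v'}\lambda}.
\end{equation}

It remains to see that only finitely many 1-forms $\lambda$ are generated. Let
\begin{equation}
\mathfrak a=\left\{df:\ f\in\mathrm{span}\big(x^a,\ \theta_1^\alpha\theta_2^\beta,\ \theta_A^\alpha\big)\right\}.
\end{equation}
This space has $4+16$ even and $8$ odd generators. It consists of translation-invariant forms and is stable under $\g$. Appendix \ref{app:GS} shows that for two supersymmetries
\begin{equation}\label{f}
\begin{aligned}
[\cL_\epsilon,\cL_{\epsilon'}]&=-2(w_1+w_2)^a\partial_a ,\\
\cL_\epsilon\lambda_{\epsilon'}-\cL_{\epsilon'}\lambda_\epsilon&=d\big[2(w_1-w_2)\cdot x+u_1\cdot u_2'-u_1'\cdot u_2\big]\in\mathfrak a ,
\end{aligned}
\end{equation}
where $w_A^a=\bar\epsilon'_A\gamma^a\epsilon_A$, $u_A^a=\bar\epsilon_A\gamma^a\theta_A$ and $u_A'^a=\bar\epsilon'_A\gamma^a\theta_A$, with no sum over $A$. Also, $\lambda_\epsilon$ is covariant under $\g_0$.

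The pairs $(v,\lambda)$ with $v\in\g$ and $\lambda\in\lambda_v+\mathfrak a$ thus form a superalgebra $\hat\g$, with abelian ideal $\mathfrak a$ and $\hat\g/\mathfrak a=\g$. By \eqref{closure} it closes exactly on the fields. The four generators $dx^a$ are string charges. They are not central, since their commutators with the supercharges give the odd generators $d\theta_A$.

\section{Spacetime description of the model}\label{sec:space}

We now show that \eqref{S} is a formulation of the double-tensor multiplet. Sections \ref{sec:comp} and \ref{sec:onshell} apply to both backgrounds.

\subsection{The spacetime action}\label{sec:comp}

Parametrize superspace by $g_0(x)\exp(\theta Q)$ with $g_0\in G_0$. The vector field $N=\theta\,\partial/\partial\theta$ commutes with $\g_0$, and $\cL_N$ counts powers of $\theta$ and $d\theta$. On forms of positive $N$-degree, the algebraic operator $T=\cL_N^{-1}\iota_N$ satisfies $dT+Td=1$ and $T^2=0$. Let $U^p\subset\Omega^p$ be the image of $T$. It consists of finitely many unconstrained fields on $M_0$.

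Every super $p$-form decomposes uniquely as
\begin{equation}
\alpha=\alpha_0+y+dz,\qquad y=Td\alpha\in U^p,\qquad z=T\alpha\in U^{p-1},
\end{equation}
where $\alpha_0$ is a form on $M_0$ and $T$ is set to zero on such forms. This change of variables is local in both directions, and $d(\alpha_0,y,z)=(d\alpha_0,0,y)$.

We write $\bB=(B,y,z)$. Dually, we write $\bA=(A,\sigma,\tau)$, where $A$ is a 1-form on $M_0$, $\sigma\in(U^3)^*$, $\tau\in(U^2)^*$, and
\begin{equation}
\pr{\bA}{\alpha}=\int\alpha_0\wedge A+\pr{\sigma}{y}+\pr{\tau}{z}
\end{equation}
for a 3-form $\alpha=(\alpha_0,y,z)$. Decomposing $\Lambda\in\Omega_4$ in the same way, we obtain
\begin{equation}\label{BF}
\pr{\bA^i}{d\bB_i}=\int dB_i\wedge A^i+\pr{\tau^i}{y_i},\qquad \dd(\Lambda_0,\sigma',\tau')=(d\Lambda_0,\tau',0).
\end{equation}
In particular, $\dd\bA=0$ means $dA=0$ and $\tau=0$. A closed $\bA$ is therefore locally equal to $\dd\Lambda$, with $\Lambda=(\Lambda_0,0,\sigma)$ and $A=d\Lambda_0$.

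The operator $\Lambda_0\mapsto k_i(\Lambda_0,0,0)-c_i\Lambda_0$ annihilates constants, so it equals $k_i'd\Lambda_0$ for some differential operator $k_i'$. Define
\begin{equation}
\tilde\phi=(\tilde M^i,\tilde\phi')=\phi+k_i(0,0,\sigma^i)+k_i'A^i ,
\end{equation}
so that $\phi+k_i\Lambda^i=\tilde\phi+c_i\Lambda_0^i$ for the above $\Lambda$. We compare $S$ with the minimal gauging of \eqref{parent}:
\begin{equation}
\begin{aligned}
S_{\min}&=-\tfrac12\int(d\tilde M^i+A^i)\wedge\star(d\tilde M^i+A^i)+S_0'[\tilde\phi'],\\
D&=S-\pr{\bA^i}{d\bB_i}-S_{\min}.
\end{aligned}
\end{equation}
The difference $D$ is a local, $\g_0$-invariant, quadratic functional of $\phi$ and $\bA$. By \eqref{key} it vanishes when $\tau=0$ and $A$ is exact. We claim that
\begin{equation}\label{D}
D=\int\rho_i\wedge dA^i+\pr{\tau^i}{\rho_i'},
\end{equation}
with $\rho_i,\rho_i'$ local and linear in $\phi$ and $\bA$.

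Terms containing $\tau$ already have this form. At $\tau=0$ write
\begin{equation}
D=D_0[\phi,\sigma]+\int j_i\wedge A^i+\tfrac12\int(\Delta_{ij}A^j)\wedge A^i ,
\end{equation}
with $j_i$ linear in $\phi,\sigma$ and $\Delta$ symmetric. Vanishing for exact $A$ gives $D_0=0$, $dj_i=0$ and $d\Delta d=0$. By the bosonic version of (a), $j_i$ is exact and $\Delta d=d\Delta_1$, where $\Delta_1$ takes functions to 2-forms.

There is no nonzero Lorentz-invariant 2-form, so $\Delta_1$ annihilates constants and $\Delta_1=\Delta_2d$. Then $(\Delta-d\Delta_2)d=0$, and (a) gives $\Delta=d\Delta_2+\Delta_3d$. After integration by parts every term contains $dA$, which proves \eqref{D}.

By \eqref{BF}, the functional \eqref{D} is absorbed by shifting $B_i$ and $y_i$ by local expressions in $\phi$ and $\bA$. We keep the same names for the shifted fields and set $A'^i=A^i+d\tilde M^i$. The action becomes
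\begin{equation}\label{Scomp}
S=\int\left(-\tfrac12A'^i\wedge\star A'^i+dB_i\wedge A'^i\right)+\pr{\tau^i}{y_i}+S_0'[\tilde\phi'] .
\end{equation}
Completing the square in $A'^i$ gives the kinetic term $-\frac12\int dB_i\wedge\star dB_i$ and a decoupled algebraic term.

All the changes of variables were triangular, so they have local inverses. The fields $A'^i,\tau^i,y_i$ are auxiliary. The fields $\tilde M^i,\sigma^i,z_i$ have dropped out and are St\"uckelberg fields. Hence $S$ has the form \eqref{formul}, with each scalar $M^i$ of the parent replaced by a 2-form.

\subsection{On-shell transformations and counting of fields}\label{sec:onshell}

The field equation of $\bB$ is $\dd\bA=0$, so locally $\bA^i=\dd\Lambda^i$. By \eqref{J}, the field equation of $\phi$ then reads
\begin{equation}
\cK\hat\phi=0,\qquad\hat\phi=\phi+k_i\Lambda^i .
\end{equation}
Thus $\hat\phi$ solves the parent theory. It is defined up to constant multiples of the $c_i$, and under \eqref{susy} it transforms by $\cL_v$.

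Its components are $\hat\phi'=\tilde\phi'$ and $d\hat M^i=A'^i$, and the field equation of $A'^i$ identifies $A'^i$ with $\star dB_i$ up to a sign. So on shell $(L,\chi,h)$ transform like $(L,\chi,dM)$. Together with Section \ref{sec:susy}, this proves (ii).

The auxiliary fields can be counted. The multiplets $\Omega^0,\Omega^1,\Omega^2$ contain $1$, $12$ and $74$ real superfields, each with $128+128$ components. From $\Omega^p=\Omega^p(M_0)\oplus U^p\oplus U^{p-1}$, the numbers of bosons and fermions in $U^0,U^1,U^2$ are
\begin{equation}
127+128,\qquad1405+1408,\qquad8061+8064 .
\end{equation}
Each dualized scalar therefore adds $16126+16128$ auxiliary components.

The flat model has two such scalars and $52+48$ auxiliary components from the parent, for a total of $32304+32304$. The two numbers agree, as they must, since the minimal field content is already balanced at $8+8$.

\subsection{The flat algebra must be enlarged}\label{sec:nogo}

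We now prove (iii). Consider any formulation in flat space, possibly with infinitely many fields, each transformation rule involving finitely many of them. Let $\hat{\mathfrak t}$ be a superalgebra with a homomorphism $\pi$ onto the supertranslation algebra, and suppose that it closes off shell. We show that $\pi^*\varpi$ is exact in the Chevalley--Eilenberg complex of $\hat{\mathfrak t}$ with constant coefficients.

Two spaces of linear, $x$-independent local expressions are involved.
\begin{itemize}
\item $\mathcal I$ consists of the \emph{off-shell} gauge-invariant expressions. It is generated by $L,\chi,Y,h$ and their derivatives, subject only to $\partial\cdot h=0$.
\item $\mathcal O$ consists of the \emph{on-shell} expressions of the hypermultiplet. It is generated by $L,M,\chi$ and their derivatives, subject to $\Box L=\Box M=\slashed\partial\chi=0$.
\end{itemize}
Complex conjugates are included in both.

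A linear symmetry of \eqref{formul} takes compactly supported solutions to compactly supported solutions, and these are exactly the gauge transformations. It therefore preserves $\mathcal I$. Gauge transformations act trivially on $\mathcal I$, so off-shell closure makes $\mathcal I$ a representation of $\hat{\mathfrak t}$. The algebra also acts on $\mathcal O$ through $\pi$. By assumption, the substitution $Y\to0$, $h\to dM$ is an equivariant map $\mathcal I\to\mathcal O$.

Both spaces are quotients $\mathcal F/\mathcal R$ of free modules over the polynomials in $\partial_\mu$, because the relations listed above are independent. For forms with coefficients in a free module, $d=dx^\mu\partial_\mu$ is the Koszul differential, whose cohomology lies in degree 4. The long exact sequence then gives
\begin{equation}\label{van}
H^p(d,\mathcal I)=H^p(d,\mathcal O)=0\qquad(p\le2).
\end{equation}
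It also embeds $H^3(d,\mathcal I)$ in $H^4(d,\mathcal R)$, which shows that $H^3(d,\mathcal I)$ is spanned by $H$ and $\bar H$.

For any generator of $\hat{\mathfrak t}$, the variation $\delta H$ is closed. It is therefore a constant combination of $H$ and $\bar H$, plus an exact form. Evaluate this relation on the solutions with constant $h$ and $L=\chi=Y=0$. There $\delta H$ vanishes, by the on-shell transformation rules. Every exact form vanishes too, since all elements of $\mathcal I$ are constant. Hence $\delta H$ is exact.

Let $\mathsf s$ be the Chevalley--Eilenberg differential of $\hat{\mathfrak t}$, taken to anticommute with $d$. We have just shown that $\mathsf sH=-d\beta_1$. Using \eqref{van} for $\mathcal I$, we continue the descent and obtain
\begin{equation}
(d+\mathsf s)\beta=0,\qquad\beta=H+\beta_1+\beta_2+\beta_3 ,
\end{equation}
where $\beta_q$ is a $(3-q)$-form of ghost number $q$ with coefficients in $\mathcal I$. This is the step that needs off-shell closure.

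A second cocycle comes from \eqref{calJ}. Let $\xi^a$ and $\varepsilon_A$ be the translation and supersymmetry ghosts, pulled back by $\pi$. Substituting $V^a\to dx^a+\xi^a$ and $\Psi_A\to\varepsilon_A$ turns the superspace differential into $d+\mathsf s$. It therefore turns $\mathcal J$ into a cocycle $\tilde{\mathcal J}$ with coefficients in $\mathcal O$, whose 3-form part is $\star dM$.

The image of $\beta$ in $\mathcal O$ has the same 3-form part, so the difference is a cocycle of form degree at most 2. Applying \eqref{van} for $\mathcal O$ successively in degrees 2, 1 and 0, we get
\begin{equation}\label{diff}
\beta-\tilde{\mathcal J}=(d+\mathsf s)\gamma .
\end{equation}

Finally, evaluate the 0-form part of \eqref{diff} on the solution $M=1$, $L=\chi=0$. This solution is invariant, so evaluation commutes with $\mathsf s$. The form $\beta$ contains $M$ only through $dM$ and gives zero, while $\tilde{\mathcal J}$ gives $\kappa\,\pi^*\varpi$. Hence
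\begin{equation}
\kappa\,\pi^*\varpi=-\mathsf s\big(\gamma|_{M=1}\big).
\end{equation}
Since $\kappa\neq0$, the form $\pi^*\varpi$ is exact.

To draw the consequence stated in (iii), suppose that all the anticommutators $\{Q_\alpha,Q_\beta\}$ commute off shell with the eight supercharges, up to gauge transformations. This covers the super-Poincar\'e algebra and its extensions by scalar, string or membrane central charges. We may then take for $\hat{\mathfrak t}$ the algebra with 8 supercharges and 36 independent central anticommutators.

Its Maurer--Cartan forms are the $\Psi^\alpha$ and 36 forms $\Pi^K$, whose differentials are a basis of the bilinears $\Psi^\alpha\Psi^\beta$. Choose among them $\Pi_\pm^a$, with $d\Pi_\pm^a=\bar\Psi_1\gamma^a\Psi_1\pm\bar\Psi_2\gamma^a\Psi_2$. Then
\begin{equation}
\pi^*\varpi=\eta_{ab}\,d\Pi_-^a\,\Pi_+^b .
\end{equation}
By scaling, a primitive would have the form $\frac12C_{KK'}\Pi^K\Pi^{K'}$ with $C$ antisymmetric, and its differential is $C_{KK'}\,d\Pi^K\,\Pi^{K'}$. The products $d\Pi^K\,\Pi^{K'}$ are linearly independent. In $\pi^*\varpi$ the coefficient of $d\Pi_-^a\Pi_+^b$ is $\eta_{ab}$, while that of $d\Pi_+^b\Pi_-^a$ is zero, so no antisymmetric $C$ exists. This contradiction completes the proof of (iii).

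\section{The model with a cosmological constant}\label{sec:ads}

To prove (i) we need a parent multiplet in AdS. We use a tensor multiplet, which already contains one 2-form, and dualize one of its scalars.

\subsection{The parent tensor multiplet}

We quote the following facts from \cite[Eqs.~(2.6), (3.6), (3.7)]{BK}. In AdS superspace the torsion triplet $S^{AB}$ is covariantly constant and can be taken real. A covariantly chiral scalar superfield $\Phi$ defines a tensor multiplet and an invariant quadratic action:
\begin{equation}
\begin{aligned}
G^{AB}&=\tfrac14(\mathcal D^{AB}+4S^{AB})\Phi+\text{c.c.},\\
S_0&=\int d^4x\,d^4\theta\,\mathcal E\,\Phi\,\hat{\mathbb W}+\text{c.c.},\qquad\hat{\mathbb W}\propto\bar{\mathcal D}_{AB}G^{AB}.
\end{aligned}
\end{equation}
This is the second variation, around $G^{AB}\propto S^{AB}$, of the improved tensor action \cite{dWPVP}. Its field equation is $\hat{\mathbb W}=0$. We choose the overall sign that gives physical kinetic terms.

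The $16+16$ unconstrained components of $\Phi$ form our multiplet $X$. They comprise the three scalars $G^{AB}$, a 2-form $B'$, a Dirac spinor $\chi$, a complex auxiliary scalar, and $5+8$ St\"uckelberg fields. Let $M^1$ be the component of $G^{AB}$ along $S^{AB}$, and let $L$ be the complex transverse component. The $SO(2)$ charges of $L,\chi,M^1,B'$ are $2,1,0,0$.

The configuration $c_1$ given by a real constant $\Phi$ is $\g$-invariant. It has $G^{AB}\propto S^{AB}$, so $\hat{\mathbb W}=0$ and $\cK c_1=0$.

The component action has the kinetic terms of the free tensor multiplet, plus terms of lower dimension multiplied by powers of $1/\ell$. Lorentz, $SO(2)$ and gauge invariance allow only masses for $L$, $M^1$ and $\chi$, and a mixing of $M^1$ with the auxiliary scalar. Completing the square removes the mixing. The mass of $M^1$ then vanishes, because $\cK c_1=0$.

We also shift the St\"uckelberg fields by multiples of $M^1$ so that they vanish on $c_1$. The action now has the form \eqref{parent}, with a single scalar $M^1$.

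\subsection{The masses}

Combine the two Majorana Killing spinors into a Dirac spinor $\epsilon$, and set $\epsilon'=\gamma_5\epsilon^c$, so that
\begin{equation}
\nabla_\mu\epsilon=\frac1{2\ell}\gamma_\mu\epsilon,\qquad\nabla_\mu\epsilon'=-\frac1{2\ell}\gamma_\mu\epsilon' .
\end{equation}
On shell, define $M$ locally by $dM\propto dM^1+i\star dB'$. Up to normalization, the variation of $\chi$ is that of a flat hypermultiplet plus a term of order $1/\ell$:
\begin{equation}
\delta\chi=\slashed\partial M\,\epsilon+(\slashed\partial L+bL)\,\epsilon' .
\end{equation}
There is no term in the undifferentiated $M^1$, because $c_1$ is invariant. Using $\gamma^\mu\gamma_\nu\gamma_\mu=-2\gamma_\nu$, we find
\begin{equation}
(\slashed\nabla-\mu)\delta\chi=\Big[\Box M-\big(\mu+\tfrac1\ell\big)\slashed\partial M\Big]\epsilon+\Big[\Box L+\big(b-\mu+\tfrac1\ell\big)\slashed\partial L-b\big(\mu+\tfrac2\ell\big)L\Big]\epsilon' .
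\end{equation}
This must vanish on all solutions. The one-derivative terms fix $\mu$ and $b$, and they also exclude $\gamma_5$ parts in either. The remaining terms fix $m^2$:
\begin{equation}\label{masses}
\mu=-\frac1\ell,\qquad b=-\frac2\ell,\qquad m^2=-\frac2{\ell^2}.
\end{equation}

\subsection{The off-shell double-tensor multiplet}

We apply \eqref{S} to this parent. By Section \ref{sec:susy}, the action is invariant under transformations that close exactly on $\mathfrak{osp}(2|4)$. By Section \ref{sec:comp}, it is equivalent to the parent action with $M^1$ replaced by a 2-form $B_1$. The 2-forms $B_1$ and $B'$ combine into the complex $B$ of \eqref{SDT}, and the masses are \eqref{masses}. By Section \ref{sec:onshell}, the on-shell transformations are those of a hypermultiplet.

This proves (i). Including the complex auxiliary scalar of the parent, the model has $16128+16128$ auxiliary components.

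There is no conflict with the computation in \cite[Section 5]{ACRS}. There the fermion is neutral and $SO(2)$ rotates $L$ into $M$, so $M$ has no shift symmetry. Hypermultiplets in AdS come, however, in a one-parameter family, in which the $SO(2)$ generator is combined with a flavor rotation \cite{KTM,IZ}. At the point \eqref{masses} the scalar $M$ is neutral and massless, and it can be dualized.

Equation \eqref{FAdS} also explains why the undifferentiated $M$ disappears. It gives $M\varpi=d(MF)-dM\wedge F$. The first term is absorbed in a redefinition of the super 2-form, which is covariant because $F$ is invariant. The second involves only $h$ and $\chi$. Since $F$ is proportional to $\ell$, this redefinition has no flat limit, in agreement with (iii).

\section{Conclusions}\label{sec:concl}

The off-shell problem of the free double-tensor multiplet is controlled by the 3-form $\varpi$. In AdS it is the differential of an invariant 2-form, and finitely many auxiliary fields close $\mathfrak{osp}(2|4)$. In flat superspace it is not, and no choice of auxiliary fields closes the super-Poincar\'e algebra. Finitely many are again enough for the hidden superalgebra $\hat\g$. The no-go theorem for hypermultiplets \cite{HSW} does not apply, since only an $SO(2)$ R-symmetry is manifest.

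These results have definite limits. The maps $P_p,k_i,J_i,\Theta_{ij}$ are produced by the terminating procedure of Appendix \ref{app:P}, but we have not tabulated their components. The auxiliary sector is very large because the superforms are unconstrained, and we claim no minimality for it or for $\hat\g$. All statements are local and concern quadratic actions with linear transformations. Finding smaller sets of auxiliary fields and including interactions remain open problems.

\appendix

\section{Proof of the Poincar\'e lemma}\label{app:P}

The argument is the standard descent \cite{BBH,BHS}, written so as to keep track of covariance.

A map $\alpha:X\to\Omega^p$ is determined by its value at $\theta=0$. This value is an $\mathfrak h$-invariant polynomial in $V^a$ and $\Psi_A$, linear in the component fields of $X$ and their symmetrized covariant derivatives. Conversely, since $\g$ closes exactly on $X$, any such polynomial extends uniquely to a map.

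Assign bidegree $(r,q)$ to terms with $r$ vielbeins and $q$ gravitini. Then $d=d_0+d_1+d_2$, where $d_n$ has bidegree $(1-n,n)$. Here $d_0$ is the spacetime exterior derivative with $\Psi_A$ treated as a Killing spinor, $d_1$ is the supersymmetry variation of the fields, and $d_2$ replaces $V^a$ by $\bar\Psi_A\gamma^a\Psi_A$. In particular $d_0^2=0$.

The fields of $X$ are unconstrained, so their symmetrized derivatives are independent. The part of $d_0$ that raises the number of derivatives is therefore the Koszul differential $V^a\nabla_a$. It has the $\mathfrak h$-invariant homotopy $\partial^2/\partial V^a\partial\nabla_a$, and its cohomology consists of the terms with $r=4$ and no derivatives. Induction on the number of derivatives gives two facts.
\begin{enumerate}
\item A $d_0$-closed form with $r\le3$ is $d_0$-exact, and it is zero if $r=0$.
\item A form with $r=4$ is $d_0$-exact if and only if its spacetime integral vanishes for all Killing spinors and all compactly supported fields.
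\end{enumerate}

Now let $\alpha$ be $d$-closed, of any degree, and suppose that all its components have $r\le3$. The component of lowest $q$ is $d_0$-closed, so it equals $d_0\beta$ by fact 1. Subtracting $d\beta$ raises the lowest value of $q$. After finitely many steps nothing is left. Hence $\alpha$ is exact, with a primitive whose components have $r\le2$. This proves the first form of (a), and the second follows by taking adjoints.

For (b), put $\alpha=\gamma^\dagger:X^*\to\Omega^4$. The condition $\gamma\dd=0$ is $d\alpha=0$, and
\begin{equation}
\int_{M_0}\alpha(\phi^*)=\pr{\gamma\bY}{\phi^*}.
\end{equation}
Since $\cL_v\alpha(\phi^*)=d\iota_v\alpha(\phi^*)$, this functional is invariant, and so is $\gamma\bY$.

If $\gamma=\gamma'\dd$, then $\gamma\bY=0$. Conversely, if $\gamma\bY=0$, the $(4,0)$ component of $\alpha$ is $d_0$-exact by fact 2. After subtracting an exact form only components with $r\le3$ remain. So $\alpha=d\beta$, that is, $\gamma=\beta^\dagger\dd$.

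Finally, let $c\in X$ be invariant, and let $\alpha^{(4,0)}$ be the integrand of $\pr{c}{\phi^*}$. Invariance and fact 2 give $d_1\alpha^{(4,0)}=-d_0\alpha^{(3,1)}$ for some $\alpha^{(3,1)}$. The closed 5-form $d(\alpha^{(4,0)}+\alpha^{(3,1)})$ has only components with $r\le3$, so it equals $d\beta$ with $\beta$ having $r\le2$. Then $\alpha=\alpha^{(4,0)}+\alpha^{(3,1)}-\beta$ is closed, and $\gamma=\alpha^\dagger$ satisfies $\gamma\bY=c$.

Dropping the gravitini gives the bosonic statements.

\section{The Green--Schwarz 2-form}\label{app:GS}

In flat superspace $\Psi_A=d\theta_A$. Set $e_A^a=\bar\theta_A\gamma^ad\theta_A$, with no sum over $A$ in this appendix. Then
\begin{equation}
V=dx+e_1+e_2,\qquad\varpi=V\cdot(de_1-de_2).
\end{equation}
Supersymmetry acts by $\cL_\epsilon\theta_A=\epsilon_A$ and $\cL_\epsilon x=-u_1-u_2$, so that $\cL_\epsilon e_A=du_A$. The quantities $u_A,u_A',w_A$ are defined below \eqref{f}.

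The four-dimensional Fierz identity is $de_A\cdot de_A=0$. Contracting it with $N$ and with $\epsilon$ gives $e_A\cdot de_A=0$ and $du_A\cdot de_A=0$. The first of these shows that $\varpi=dF$, with
\begin{equation}
F=(e_1-e_2)\cdot dx+e_1\cdot e_2 .
\end{equation}
This form is $\g_0$-invariant, and
\begin{equation}
\cL_\epsilon F=(du_1-du_2)\cdot dx+du_1\cdot e_1-du_2\cdot e_2 .
\end{equation}
The form $du_A\cdot e_A$ is closed and has $N$-degree 3. Since $\iota_Ne_A=\bar\theta_A\gamma\theta_A=0$, it equals $\frac13d(u_A\cdot e_A)$. Hence $\cL_\epsilon F=d\lambda_\epsilon$, with
\begin{equation}\label{lambda}
\lambda_\epsilon=(u_1-u_2)\cdot dx+\tfrac13\left(u_1\cdot e_1-u_2\cdot e_2\right).
\end{equation}

From $\cL_\epsilon u_A'=w_A=-\cL_{\epsilon'}u_A$ we obtain the first line of \eqref{f}, and also
\begin{equation}
\cL_\epsilon\lambda_{\epsilon'}-\cL_{\epsilon'}\lambda_\epsilon=d\big[2(w_1-w_2)\cdot x+u_1\cdot u_2'-u_1'\cdot u_2\big]+\tfrac23(\nu_1-\nu_2),
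\end{equation}
where $\nu_A=w_A\cdot e_A+u_A\cdot du_A'-u_A'\cdot du_A$.

The left side is closed, because $F$ is translation invariant. So $\nu_1-\nu_2$ is closed. It has $N$-degree 2 and is annihilated by $\iota_N$, so it vanishes. This proves the second line of \eqref{f}.

\end{document}
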